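\documentclass[12pt,a4paper,twoside,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[left=2cm,right=2cm,top=35mm,bottom=34mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\def\x{\mathbf x}
\def\p{\mathbf p}
\def\bc{\mathbf c}
\def\bn{\boldsymbol\nu}
\def\pa{\partial}
\def\vt{\vartheta}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pr}{pr}

\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem*{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\title[Wave fronts over banks without symmetry]%
{Exactly solvable wave fronts\\[0.5ex]
over underwater banks without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The problem of wave fronts for the Hamiltonian $H=\sqrt{D(\x)}\,|\p|$
is solved in closed form for an infinite-dimensional class of depth
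functions $D$. They are real-analytic on the whole plane and tend to a
constant at infinity. Their parameters are a function of one variable
and an odd polynomial, subject to one explicit inequality. The
Brezhnev--Tsvetkova bank $D=(\varrho^2+b)/(\varrho^2+a)$ corresponds to
the zero polynomial. If the polynomial has degree $n\geqslant3$, the
variables do not separate: the least degree of a nontrivial polynomial
integral is $n$. In a subclass, the depth and all the rays are algebraic
and the travel time is elementary. This subclass reproduces every
localized relief of small amplitude with any prescribed relative
accuracy. As an application, we find the spreading of rays and the Maslov
index that enter the asymptotic solutions of the wave and Helmholtz
equations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper deals with the Hamiltonian system
\begin{equation}\label{Ham}
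\dot\x=H_\p,\quad \dot\p=-H_\x,\qquad H=\sqrt{D(\x)}\,|\p|,\qquad
\x,\p\in\mathbb R^2,
\end{equation}
and with the family of its trajectories issued from one point:
\begin{equation}\label{cond}
\x|_{t=0}=\x^\circ,\qquad \p|_{t=0}=(\cos\psi,\sin\psi),\qquad
\psi\in S^1 .
\end{equation}
These are the characteristics of the long-wave equation
\begin{equation}\label{wave}
w_{tt}=\operatorname{div}\big(D(\x)\nabla w\big)
\end{equation}
in a basin of depth $D>0$, the gravity acceleration being set to one.

\begin{definition}\upshape
Denote by $\mathbf X(\psi,t)$, $\mathbf P(\psi,t)$ the solution of
\eqref{Ham}--\eqref{cond}. The curves $t\mapsto\mathbf X$ are \emph{the
rays}, the curves $\psi\mapsto\mathbf X$ are \emph{the wave fronts}, and
the zeros of $\mathbf X_\psi$ with $t>0$ are \emph{the focal points}.
\end{definition}

The waves excited by a small source are expressed asymptotically through
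these objects \cite{DSTV,ADNR}. It is therefore useful to have bottoms for
which \eqref{Ham} can be solved exactly and which are realistic, that is,
smooth, with depth bounded above and away from zero.

Exact rays and fronts are known for sloping and parabolic bottoms
\cite{Mar}, for other depths depending on one coordinate \cite{Mos}, and
for metrics $|d\x|^2/D$ of constant curvature \cite{Bor}. The work closest
to ours is that of Brezhnev and Tsvetkova \cite{BT}. They integrated
\eqref{Ham}--\eqref{cond} in Weierstrass functions for the bank
\begin{equation}\label{BT}
D=\frac{\varrho^2+b}{\varrho^2+a},\qquad \varrho=|\x|,\quad a>b>0,
\end{equation}
and for the ridge obtained on replacing $\varrho$ by $x_1$. All these
cases rest on a continuous symmetry. The classical way to dispense with it
is Liouville's separation of variables, which requires an integral
quadratic in momenta \cite{BMF}.

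Less is known beyond separation. Metrics with an integral of higher degree
obey a system of hydrodynamic type \cite{BM}, whose local solutions were
constructed by the hodograph method in \cite{PT}. Solvable eikonal
equations were obtained in \cite{KM} from the dispersionless
Veselov--Novikov hierarchy. Global examples include Kiyohara's metrics on
the sphere \cite{Kiy} and the superintegrable surfaces of revolution
\cite{MS,Val}. We are not aware of an earlier exact solution for a
nonseparable bottom that is regular on the whole plane and levels off at
infinity.

We construct a large class of such bottoms. Each is specified by an even
function $\Lambda$ and an odd polynomial $g$. The results are as follows.
\begin{itemize}
\item Under an explicit inequality on $(\Lambda,g)$, the depth is
real-analytic on $\mathbb R^2$ and tends to $1$ at infinity. Closed
formulas give the rays and fronts for every source and for all times
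(sect.~\ref{main}).
\item The class contains the bank \eqref{BT}, for all $a>b>0$, together
with its deformations depending on arbitrarily many parameters
(sect.~\ref{circ}).
\item If $e^{2\Lambda}$ is rational, the depth and the rays are algebraic,
and the travel time involves only logarithms (sect.~\ref{alg}).
\item At small amplitude these algebraic bottoms approximate any localized
relief, for example any number of seamounts at prescribed places
(sect.~\ref{shape}).
\item If $\Lambda\not\equiv0$, the least degree of a nontrivial polynomial
integral is $\deg g$. Thus for $\deg g\geqslant3$ the solution cannot be
reached by separation of variables (sect.~\ref{nosep}).
\end{itemize}
As in \cite{BT}, exact solvability means that no differential equation
remains, although finitely many explicit equations have to be inverted.
Our class has two limitations. It contains no bottoms with trapped rays,
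so the infinite ridge of \cite{BT} is not covered. Also, a tall bank is
allowed only a limited asymmetry, and an arbitrary shape is reached only
at small amplitude.

The method is to continue the first integrals holomorphically with respect
to the direction of the ray. Its ingredients have known sources. Recovering
a metric from holomorphic discs is the idea of LeBrun and Mason \cite{LM}.
Conjugate functions in the direction variable were applied to first
integrals by Pestov and Uhlmann \cite{PU}. Deriving an equation from the
poles of a generating function is Krichever's argument \cite{Kri}; for the
eikonal equation see \cite{KM}. What we add is a boundary problem that
closes on finitely many equations, its solvability on the whole plane, and
the consequences listed above. Applications to the asymptotic theory are
given in sect.~\ref{app}.

\section{Analytical solutions}

\subsection{Asymmetric banks}\label{main}

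Put $z=x_1+ix_2=\varrho e^{i\varphi}$, let $\vt$ be the polar angle of the
momentum $\p$, and let $\zeta=e^{i\vt}$. For a real function $h(\vt)$ on
the circle, $\langle h\rangle$ is its mean value and $\tilde h$ is its
conjugate function. Thus $h+i\tilde h$ extends holomorphically to
$|\zeta|<1$ and $\langle\tilde h\rangle=0$. The polar part of a function
at $\zeta=0$ is denoted by $[\,\cdot\,]_-$.

A \emph{profile} is an even real-analytic function
$\Lambda\colon\mathbb R\to\mathbb R$ such that
\begin{equation}\label{symb}
|\Lambda^{(j)}(s)|\leqslant C_j(1+|s|)^{-j-3/2},\qquad j=0,1,2,\dots
\end{equation}
Fix a profile, an odd number $n$, and complex numbers $g_1,g_3,\dots,g_n$.
Set
$$
g(u)=\sum_k g_ku^k,\qquad G(u)=\sum_k\frac{g_k}{k}\,u^k,\qquad
\Psi(s)=\int_0^s\sigma\Lambda'(\sigma)\,d\sigma .
$$
We need the constants
\begin{gather*}
M=\sup|\Lambda|,\qquad B=\sup|s\Lambda'|,\qquad
E=\sup|\Lambda'|+\sup|(s\Lambda')'|,\\
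A=\sum_k k|g_k|e^{kM},\qquad
\kappa=\inf_{m\geqslant0}\big\langle1-\Psi'(m\sin\vt)\big\rangle\leqslant1,
\end{gather*}
and we call the pair $(\Lambda,g)$ \emph{admissible} if
\begin{equation}\label{adm}
(2+B)\,E\,A<\kappa .
\end{equation}

The unknowns are $\bc=(c_0,c_2,\dots,c_{n-1})$, with $c_0$ real and the
others complex. They define a trigonometric polynomial $F$ in $\vt$, which
has only odd harmonics:
\begin{equation}\label{F}
F=\im\big[zU+g(U)\big]_-,\qquad
U=\zeta^{-1}\exp\big(c_0+c_2\zeta^2+\dots+c_{n-1}\zeta^{n-1}\big).
\end{equation}
We subject them to the $n$ real equations
\begin{equation}\label{sys}
c_0=\big\langle\Lambda(F)\big\rangle,\qquad
c_k=2\big\langle\Lambda(F)e^{-ik\vt}\big\rangle,\quad k=2,4,\dots,n-1 .
\end{equation}

\begin{proposition}\label{P1}
Let $(\Lambda,g)$ be admissible. Then \eqref{sys} has exactly one solution
$\bc(\x)$ at every point of the plane. The depth
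\begin{equation}\label{D}
D(\x)=e^{-2c_0(\x)}
\end{equation}
is real-analytic, satisfies $e^{-2M}\leqslant D\leqslant e^{2M}$, and
$D-1$ tends to zero at infinity with all its derivatives. Put
\begin{equation}\label{thT}
\theta=\vt-\widetilde{\Lambda(F)},\qquad
T=\re\big[zU+G(U)\big]_--\widetilde{\Psi(F)} .
\end{equation}
Then $(\x,\vt)\mapsto(T,F,\theta)$ is a diffeomorphism of
$\mathbb R^2\times S^1$ onto itself. The solution of
\eqref{Ham}--\eqref{cond} is given, for all $t$, by
\begin{equation}\label{SOL}
\left\{
\begin{aligned}
F(\x,\vt)&=F(\x^\circ,\psi),\qquad
\theta(\x,\vt)=\theta(\x^\circ,\psi),\\
T(\x,\vt)&=T(\x^\circ,\psi)+t,\qquad
\p=\sqrt{D(\x^\circ)/D(\x)}\;(\cos\vt,\sin\vt).
\end{aligned}\right.
\end{equation}
In particular, every ray goes to infinity.
\end{proposition}

\begin{remark}\upshape
For $g=0$ the bank is circular and $F$ is the impact parameter of the ray.
For $\Lambda=0$ the bottom is flat and
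\begin{equation}\label{f}
F=\x\cdot\bn+f(\vt),\qquad \bn=(-\sin\vt,\cos\vt),\qquad
f(\vt)=\im g(e^{-i\vt}).
\end{equation}
Since $f(\vt+\pi)=-f(\vt)$, the lines with a given large value of $F$
envelope a curve of constant width. So $\Lambda$ controls the
cross-section of the bank, and $g$ controls its departure from a circular
form.
\end{remark}

\begin{proof}
Given a solution of \eqref{sys}, let $c(\zeta)$ be the holomorphic
function in the unit disc with boundary values
$\Lambda(F)+i\widetilde{\Lambda(F)}$. It is even and analytic up to the
boundary. Equations \eqref{sys} say that its first Taylor coefficients are
$c_0,c_2,\dots,c_{n-1}$. Put $u=e^{c(\zeta)}/\zeta$. Then
$u^k-U^k=O(\zeta)$ for $1\leqslant k\leqslant n$, so $U$ may be replaced
by $u$ in all the polar parts. On the circle we have
\begin{equation}\label{u}
u=e^{\Lambda(F)-i\theta},\qquad |u|\leqslant e^M .
\end{equation}

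\emph{Step 1: solvability.} Let $\|h\|=\langle|h|^2\rangle^{1/2}$, and let
$\pr$ be the orthogonal projection onto the harmonics
$0,\pm2,\dots,\pm(n-1)$. The system \eqref{sys} reads
$\re\sum c_k\zeta^k=\pr\Lambda(F)$. Write
\begin{equation}\label{split}
F=F_0+v,\qquad F_0=m\sin(\varphi-\vt),\qquad m=\varrho e^{c_0},\qquad
v=\im[g(U)]_- .
\end{equation}
Consider a variation $\hat c=\sum\hat c_k\zeta^k$ of the unknowns and put
$\gamma=\re\hat c$. The linearized system with a right-hand side $\xi$ is
\begin{equation}\label{lin}
\gamma-\pr\big\{\Lambda'(F)(F_0\hat c_0+\hat v)\big\}=\xi,\qquad
\hat v=\im[ug'(u)\hat c]_- .
\end{equation}
Taking the polar part is the orthogonal projection onto negative
harmonics. Moreover, $\|\im V\|=\|V\|/\sqrt2$ for a polar part $V$, and
$\|\hat c\|\leqslant\sqrt2\,\|\gamma\|$. Hence \eqref{u} gives
$\|v\|\leqslant A$ and $\|\hat v\|\leqslant A\|\gamma\|$.

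Put $\delta=EA$. From $\Lambda'(F)F_0=\Psi'(F)-v\Lambda'(F)$ we get
$$
\|\Lambda'(F)F_0\|\leqslant B+\delta,\qquad
|\Lambda'(F)F_0-\Psi'(F_0)|\leqslant E|v| ,
$$
so that $1-\langle\Lambda'(F)F_0\rangle\geqslant\kappa-\delta>0$. Taking
the norm and the mean value of \eqref{lin}, we find
$$
(1-\delta)\|\gamma\|\leqslant(B+\delta)|\hat c_0|+\|\xi\|,\qquad
(\kappa-\delta)|\hat c_0|\leqslant\delta\|\gamma\|+\|\xi\| .
$$
Elimination of $\hat c_0$ yields
\begin{equation}\label{inv}
\big(\kappa-(1+\kappa+B)\delta\big)\|\gamma\|\leqslant(B+\kappa)\|\xi\| .
\end{equation}
The coefficient on the left is positive by \eqref{adm}. So the Jacobi
matrix of \eqref{sys} is invertible at every solution, with a bound on the
inverse that does not depend on $z$.

The same holds with $g$ replaced by $\tau g$, $0\leqslant\tau\leqslant1$,
and all solutions satisfy $|c_k|\leqslant2M$. By compactness and the
implicit function theorem, their number is independent of $(z,\tau)$. At
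$z=0$, $\tau=0$ we have $F=0$, and there is exactly one solution. Hence
$\bc(\x)$ exists, is unique, and is real-analytic. Clearly
$|c_0|\leqslant M$.

For bounded $\bc$, every derivative of $F$ with respect to $(\x,\bc)$ is
$O(1+|F|)$ by \eqref{split}. By \eqref{symb}, all the derivatives of
$\Lambda(F)$ in these variables are then bounded. Together with
\eqref{inv}, this bounds all the derivatives of $\bc(\x)$ on the plane.
Since $v$ is bounded, \eqref{sys} and \eqref{split} show that
$\bc(\x)\to0$ at infinity. By interpolation its derivatives tend to zero
too.

\emph{Step 2: the basic identity.} We claim that
\begin{equation}\label{id}
D^{-1/2}(\cos\vt\,dx_1+\sin\vt\,dx_2)=dT-F\,d\theta .
\end{equation}
Regard $F$ as a Laurent polynomial in $\zeta$. By \eqref{F},
\begin{equation}\label{pole}
2iF=zu+g(u)+h,
\end{equation}
where $h$ is odd and holomorphic in the disc. Define the odd function
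$$
S=\tfrac12\big(zu+G(u)\big)+S_0,\qquad
S_0=\frac12\int_0^\zeta h\,\frac{u_\zeta}{u}\,d\zeta .
$$
Here $S_0$ is holomorphic in the disc, and $S_\zeta=iFu_\zeta/u$. Taking
differentials in both $\x$ and $\zeta$, we obtain a form with no
$d\zeta$-component:
\begin{equation}\label{beta}
\beta:=dS-iF\,\frac{du}{u}=\tfrac12u\,dz+d_\x S_0-\tfrac12h\,d_\x c
=\frac{e^{c_0}}{2\zeta}\,dz+O(\zeta).
\end{equation}

On the circle, \eqref{u} gives $iF\,du/u=F\,d\theta+i\,d\Psi(F)$. Hence
$\im S-\Psi(F)$ does not depend on $\vt$. It changes sign under
$\vt\mapsto\vt+\pi$, so it is zero. Therefore, on the circle,
$$
\beta=d\re S-F\,d\theta
$$
is real. The coefficients of
$\beta-\frac12e^{c_0}(\zeta^{-1}dz+\zeta\,d\bar z)$ at $dx_1$ and $dx_2$
are thus holomorphic in the disc, real on the circle, and zero at the
centre. They vanish identically, and $\beta$ is the left-hand side of
\eqref{id}.

Next, $S-2\re[S]_-$ is the boundary value of a holomorphic function that
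vanishes at $\zeta=0$. Its imaginary part is $\Psi(F)$, so its real part
is $-\widetilde{\Psi(F)}$. Since $2[S]_-=[zU+G(U)]_-$, we get $\re S=T$.
This proves \eqref{id}.

\emph{Step 3: rays.} From now on $\beta$ denotes the form \eqref{id} on
$\mathbb R^2\times S^1$. It is the restriction of $\p\,d\x$ to the surface
$H=1$. Thus $\beta\wedge d\beta=dT\wedge d\theta\wedge dF$ does not
vanish, and $(\x,\vt)\mapsto(T,F,\theta)$ is a local diffeomorphism.

The functions $\Psi$ and $\Psi'$ are bounded, and $F_\vt=O(1+\varrho)$.
The inequality $\sup|\tilde h|^2\leqslant C\|h\|\,\|h_\vt\|$, applied to
$h=\Psi(F)$, gives
\begin{equation}\label{proper}
T+iF=m\,e^{i(\varphi-\vt)}+O\big(1+\sqrt\varrho\,\big).
\end{equation}
So the map is proper, hence a covering. As $\theta-\vt$ is a single-valued
real function, the map induces an isomorphism of fundamental groups. It is
therefore a diffeomorphism.

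By homogeneity, the motion of $(\x,\vt)$ does not depend on the value of
$H$. On $H=1$ the Hamiltonian field is the unique vector field that lies
in the kernel of $d\beta$ and on which $\beta$ equals $\p\cdot H_\p=1$. By
\eqref{id} this field is $\pa/\pa T$. Conservation of $H$ determines
$|\p|$, and \eqref{SOL} follows.
\end{proof}

\subsection{Circular banks and their deformations}\label{circ}

Let $D_0(\varrho)$ be a positive even real-analytic function with
$(D_0-1)^{(j)}=O(\varrho^{-j-2})$ at infinity for all $j$. Assume the
usual nontrapping condition that $m=\varrho/\sqrt{D_0(\varrho)}$ has
positive derivative. Then the equality $N(m)=-\frac12\ln D_0(\varrho)$
defines an even function $N$.

\begin{proposition}\label{P2}
The function
\begin{equation}\label{Schl}
\Lambda(s)=\int_0^{\pi/2}(mN)'\big|_{m=s\sin\alpha}\,\sin\alpha\,d\alpha
\end{equation}
is a profile with $\kappa>0$, and the pair $(\Lambda,0)$ gives the depth
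$D_0$. Hence every odd polynomial $g$ satisfying \eqref{adm} gives an
exactly solvable deformation of this bank. For the bank \eqref{BT}, with
any $a>b>0$, one has
$$
\kappa=1,\qquad e^{2N(m)}=\frac{a-m^2+\sqrt{(a-m^2)^2+4bm^2}}{2b}\,.
$$
\end{proposition}

\begin{proof}
The chain rule gives $N^{(j)}=O(m^{-j-2})$. Differentiating \eqref{Schl}
and using $1+|s|\sin\alpha\geqslant(1+|s|)\sin\alpha$, we find
$$
|\Lambda^{(j)}(s)|\leqslant C\int_0^{\pi/2}
\frac{\sin^{j+1}\alpha\,d\alpha}{(1+|s|\sin\alpha)^{j+3/2}}\leqslant
\frac{C}{(1+|s|)^{j+3/2}}\int_0^{\pi/2}\frac{d\alpha}{\sqrt{\sin\alpha}}\,.
$$
So $\Lambda$ is a profile. Formula \eqref{Schl} is the classical solution
of Schl\"omilch's equation $\langle\Lambda(m\sin\vt)\rangle=N(m)$. Indeed,
this holds for $N=m^{2k}$ by the Wallis integrals, and then for all even
$N\in C^1$ by polynomial approximation. Consequently
$$
\big\langle1-\Psi'(m\sin\vt)\big\rangle=1-mN'(m)=\frac{d\ln\varrho}{d\ln m}.
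$$
This function is positive and tends to $1$ as $m\to0$ and as
$m\to\infty$. Hence $\kappa>0$.

For $g=0$ the first equation in \eqref{sys} is $c_0=N(\varrho e^{c_0})$,
and it is solved by $e^{-2c_0}=D_0$. For the bank \eqref{BT}, the function
$m=\varrho\sqrt{(\varrho^2+a)/(\varrho^2+b)}$ has positive derivative and
$N'\leqslant0$ for $m\geqslant0$, whence $\kappa=1$. Eliminating
$\varrho$, we get $be^{4N}+(m^2-a)e^{2N}=m^2$.
\end{proof}

\subsection{Algebraic bottoms}\label{alg}

Let $P$ and $Q$ be even monic polynomials of the same degree, positive on
$\mathbb R$. For the profile
\begin{equation}\label{PQ}
\Lambda(s)=\frac12\ln\frac{P(s)}{Q(s)}
\end{equation}
all the quadratures in Proposition~\ref{P1} can be performed.

\begin{proposition}\label{P3}
Let $(\Lambda,g)$ be admissible, with $\Lambda$ of the form \eqref{PQ}.
Then \eqref{F}--\eqref{sys} is equivalent to the algebraic system
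\begin{equation}\label{algsys}
P(F)=|\mathfrak a|^2,\quad Q(F)=|\mathfrak b|^2,\quad
F=\im\big[zu+g(u)\big]_-,\quad u=\frac{\mathfrak a}{\zeta\mathfrak b}
\qquad(|\zeta|=1).
\end{equation}
Its unknowns $\mathfrak a(\zeta)$, $\mathfrak b(\zeta)$ are even
polynomials of degree at most $n\deg P$, positive at $\zeta=0$ and without
zeros in $|\zeta|\leqslant1$. One has
\begin{equation}\label{algsol}
D=\frac{\mathfrak b(0)^2}{\mathfrak a(0)^2},\qquad
e^{i\theta}=\zeta\,\frac{\bar{\mathfrak a}\,\mathfrak b}{|\mathfrak a\mathfrak b|},
\qquad
T=\re\Big\{R(\zeta)+i\sum_j\epsilon_jF(\zeta_j)
\ln\Big(1-\frac\zeta{\zeta_j}\Big)\Big\}.
\end{equation}
Here $\zeta_j$ runs, with multiplicities, over the zeros of $\mathfrak a$
\textup($\epsilon_j=1$\textup) and of $\mathfrak b$
\textup($\epsilon_j=-1$\textup), and $R$ is the odd Laurent polynomial
with
$$
R'(\zeta)=-i\,\frac{F(\zeta)}{\zeta}
+i\sum_j\epsilon_j\frac{F(\zeta)-F(\zeta_j)}{\zeta-\zeta_j}\,.
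$$
The depth $D$ is an algebraic function of $x_1,x_2$, and every ray lies on
an algebraic curve.
\end{proposition}

\begin{remark}\upshape
A simple asymmetric example is $P=s^2+2$, $Q=s^2+1$, $g=g_3u^3$. For
$g_3=0$ it is a bank with depth $\frac12$ at the summit. From
$\Lambda=\frac12\int_1^2(s^2+\alpha)^{-1}d\alpha$ we get
$$
\kappa=1,\qquad B\leqslant\tfrac14,\qquad
E\leqslant3\max\frac{|s|}{(1+s^2)^2}<1,\qquad A=6\sqrt2\,|g_3| .
$$
So the pair is admissible for $|g_3|\leqslant\frac1{20}$.
\end{remark}

\begin{proof}
The trigonometric polynomials $P(F)$ and $Q(F)$ are positive. By the
Fej\'er--Riesz theorem they have unique factorizations $|\mathfrak a|^2$
and $|\mathfrak b|^2$ with the stated normalization. The factors are even
because $P(F)$ and $Q(F)$ have period $\pi$. The holomorphic function with
boundary values $\Lambda(F)+i\widetilde{\Lambda(F)}$ is then
$\ln(\mathfrak a/\mathfrak b)$. This proves the equivalence of the two
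systems and the first two formulas in \eqref{algsol}.

Further, $u_\zeta/u=-1/\zeta+\sum\epsilon_j/(\zeta-\zeta_j)$. The sum of
logarithms in \eqref{algsol} is odd, since the zeros come in pairs
$\pm\zeta_j$. Subtracting it from $S$ leaves an odd function whose
derivative is the Laurent polynomial $R'$. As $T=\re S$, the third formula
follows.

By the Tarski--Seidenberg theorem, the coefficients of $F$, $\mathfrak a$,
$\mathfrak b$ are semialgebraic functions of $\x$. So $D$ is semialgebraic
and hence satisfies a nontrivial polynomial equation. By \eqref{SOL}, a
ray is the projection of a semialgebraic curve on which $F$ and
$e^{i\theta}$ are constant. Such a projection lies on an algebraic curve.
\end{proof}

\subsection{Bottoms of prescribed shape}\label{shape}

Denote by $C_0^r$ the space of $C^r$-functions whose derivatives of orders
$0,\dots,r$ vanish at infinity, with the uniform $C^r$-norm.

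\begin{proposition}\label{P4}
Let $r\geqslant0$, $\eta\in C_0^r(\mathbb R^2)$, and $\delta>0$. There are
an odd polynomial $g$ and an even rational function
$\lambda\in C_0^r(\mathbb R)$ such that, for all sufficiently small
$|\eps|$, the pair $\big(\frac12\ln(1+\eps\lambda),\,g\big)$ is admissible
and its algebraic depth satisfies
$$
\big\|D-(1-\eps\eta)\big\|_{C^r(\mathbb R^2)}\leqslant\delta|\eps| .
$$
\end{proposition}

\begin{remark}\upshape
Taking for $\eta$ a sum of bumps, we get an exactly solvable bottom with a
summit near each of any finitely many given points. Curved ridges of
finite length and troughs are obtained in the same way. The range of
$\eps$ depends on $\eta$, $\delta$, and $r$. The formulas \eqref{SOL} and
\eqref{algsol} involve no expansion in $\eps$ and hold for all times.
\end{remark}

\begin{proof}
Fix $\lambda$ and $g$. Then $M,B,E=O(\eps)$ and $\kappa\geqslant1-B$, so
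\eqref{adm} holds for small $|\eps|$. The system \eqref{sys} takes the
form $\bc=\eps\Phi(\x,\bc,\eps)$. As in Step~1 above, all the derivatives
of $\Phi$ are bounded uniformly in $\x$ for bounded $\bc$ and small
$|\eps|$. Successive differentiation gives $\bc=O(\eps)$ in $C^r$, and
then $\bc=\eps\Phi(\x,0,0)+O(\eps^2)$ in $C^r$. In the notation \eqref{f},
$$
D=1-\eps\,\eta_{\lambda,f}+O(\eps^2),\qquad
\eta_{\lambda,f}(\x)=\big\langle\lambda\big(\x\cdot\bn+f(\vt)\big)\big\rangle .
$$
Here $f$ can be any real trigonometric polynomial with odd harmonics. It
remains to approximate $\eta$ by $\eta_{\lambda,f}$ in $C^r$. We may
assume that $\eta$ is smooth and compactly supported. Note that an
$\x$-derivative of order $j$ of $\langle h(\x\cdot\bn,\vt)\rangle$ is
bounded by $\langle|\pa_s^jh(\x\cdot\bn,\vt)|\rangle$.

Fourier inversion in polar coordinates gives
$$
\eta(\x)=\big\langle h(\x\cdot\bn,\vt)\big\rangle,\qquad
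h(s,\vt)=\frac1{4\pi}\int_{\mathbb R}|k|\,\hat\eta(k\bn)\,e^{iks}dk .
$$
The function $h$ is real, $h(-s,\vt+\pi)=h(s,\vt)$, and the map
$\vt\mapsto h(\cdot,\vt)$ is continuous into $C_0^r(\mathbb R)$. Divide
$[0,\pi)$ into short arcs $I_1,\dots,I_q$. With an arbitrarily small
error, we may replace $h$ by a function equal to $h_j(s)$ on $I_j$ and to
$h_j(-s)$ on $I_j+\pi$. Here the $h_j$ are smooth and are supported in a
common interval $[-\sigma,\sigma]$.

We now encode all the $h_j$ in a single profile. For $L>2\sigma$ put
$$
\lambda(s)=\sum_{j=1}^q\big\{h_j(s-jL)+h_j(-s-jL)\big\},\qquad
f=jL\ \text{ on }I_j,\qquad f=-jL\ \text{ on }I_j+\pi .
$$
The $C^r$-norm of $\lambda$ does not depend on $L$. We have
$\lambda(s+f(\vt))=h(s,\vt)$ unless $|s-kL|\leqslant\sigma$ for an integer
$k$ with $0<|k|\leqslant2q$. For $s=\x\cdot\bn$ this exception requires
$\varrho\geqslant L-\sigma$. It then occurs on a set of angles of measure
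at most $Cq\sqrt{\sigma/\varrho}$. Hence the $C^r$-error made in this step
is $O(L^{-1/2})$ on the whole plane. We fix a large $L$.

Next we approximate $\lambda$ in $C^r(\mathbb R)$ by its Poisson integral,
and that integral by a symmetric Riemann sum. The result is an even
rational function in $C_0^r$, still denoted by $\lambda$. Finally we
replace $f$ by a Fej\'er mean $f_1$, which has only odd harmonics. This
changes $\eta_{\lambda,f}$ in $C^r$ by at most
$C\|\lambda\|_{C^{r+1}}\langle|f-f_1|\rangle$, which can be made
arbitrarily small.
\end{proof}

\subsection{Absence of separation}\label{nosep}

A polynomial integral is a first integral of \eqref{Ham} that is
polynomial in $\p$, with smooth coefficients on $\mathbb R^2$. It is
trivial if it is a function of $H$. Since $F$ has only the harmonics
$\pm1,\pm3,\dots,\pm n$, the function $H^nF$ is a nontrivial polynomial
integral of degree $n$.

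\begin{proposition}\label{P5}
Let $(\Lambda,g)$ be admissible, $\Lambda\not\equiv0$, and $g_n\ne0$. Then
every polynomial integral of degree less than $n$ is trivial. In
particular, for $n\geqslant3$ the bottom has neither a continuous symmetry
nor the quadratic integral required for separation of variables.
\end{proposition}

The proof uses the behaviour of rays at infinity. Let
$$
\chi(s)=\frac1\pi\int_0^\infty
\frac{\Lambda(s-\sigma)-\Lambda(s+\sigma)}{\sigma}\,d\sigma
$$
be the Hilbert transform of the profile. The functions $\Lambda+i\chi$ and
$\Lambda-i\chi$ extend continuously to bounded holomorphic functions in
the upper and lower half-planes respectively.

\begin{lemma}
If $\varrho\to\infty$, $F\to s$, and $\cos(\varphi-\vt)\to\pm1$, then
$\theta-\vt\to\pm\chi(s)$.
\end{lemma}

\begin{proof}
As $\Lambda(F)$ has period $\pi$, the integral formula for the conjugate
function gives
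$$
\theta-\vt=\frac1\pi\int_0^{\pi/2}
\big\{\Lambda(F(\vt+\tau))-\Lambda(F(\vt-\tau))\big\}\cot\tau\,d\tau .
$$
By \eqref{split},
$$
F(\vt+\tau)=F_0(\vt)\cos\tau-m\cos(\varphi-\vt)\sin\tau+v(\vt+\tau),
$$
where $F_0(\vt)$, $v$, and $v_\vt$ stay bounded. Substitute
$\tau=\sigma/m$. Then $F(\vt+\tau)\to s\mp\sigma$ and
$F(\vt-\tau)\to s\pm\sigma$. The integrand in $\sigma$ is $O(1)$ for
$\sigma\leqslant1$ and $O(\sigma^{-5/2})$ for $\sigma\geqslant1$, by
\eqref{symb}. Dominated convergence completes the proof.
\end{proof}

\begin{remark}\upshape
By the lemma and \eqref{proper}, $\vt\to\theta\mp\chi(F)$ along each ray
as $t\to\pm\infty$. So the bank deflects the ray through the angle
$-2\chi(F)$, whatever the polynomial $g$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{P5}]
It suffices to consider a real integral $I$ that is homogeneous of degree
$d<n$. By Proposition~\ref{P1}, on $H=1$ it has the form
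$$
I=\Pi(F,\theta)=\sum_k\Pi_k(F)\,e^{ik\theta},\qquad
\Pi_{-k}=\overline{\Pi_k}\,.
$$

Fix an angle $\alpha$, and take $z=\pm\varrho e^{i\alpha}$ and
$\vt=\alpha\mp\arctan(y/m)$. Then $I/\cos^d(\vt-\alpha)$ is a polynomial
in $y$ of degree at most $d$. Let $\varrho\to\infty$. Since $\bc\to0$, we
have $F\to s=y+f(\alpha)$, and the lemma gives
$\theta\to\alpha\pm\chi(s)$. A pointwise limit of polynomials of degree at
most $d$ is again such a polynomial. So $\Pi(s,\alpha\pm\chi(s))$ are
polynomials in $s$ of degree at most $d$. The same is then true of their
Fourier coefficients in $\alpha$, which are $\Pi_ke^{\pm ik\chi}$.

The function
$$
r_k:=\Pi_ke^{k\Lambda}=\big(\Pi_ke^{-ik\chi}\big)e^{k(\Lambda+i\chi)}
=\big(\Pi_ke^{ik\chi}\big)e^{k(\Lambda-i\chi)}
$$
therefore extends holomorphically to both half-planes, with growth
$O(|s|^d)$. By the theorems of Morera and Liouville it is a polynomial of
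degree at most $d$. On the real axis
$r_k=e^{2k\Lambda}\,\overline{r_{-k}}$, where $\Lambda$ is nonconstant and
vanishes at infinity. This has three consequences.
\begin{itemize}
\item[(a)] The polynomials $r_k$ and $r_{-k}$ have the same degree.
\item[(b)] For $k\ne0$, the polynomial $r_k$ is not a nonzero constant.
\item[(c)] Only finitely many $r_k$ are nonzero. Indeed, $r_k\ne0$ makes
$e^{2k\Lambda}$ a rational function of degree at most $d$, and the degrees
of the rational functions among the $e^{2k\Lambda}$ are proportional to
$|k|$.
\end{itemize}

By \eqref{u}, we have on the circle, and hence in the punctured disc,
\begin{equation}\label{Iexp}
I=\sum_kr_k(F)\,u^{-k}.
\end{equation}
Introduce $Y=2iF-g(u)$ and rewrite the right-hand side as
$\sum_{j=0}^{\ell}Y^jt_j(u)$, where the $t_j$ are Laurent polynomials with
constant coefficients and $t_\ell\ne0$. For $t_j\neq0$ let $d_j$ be the
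largest exponent of $u$ in $t_j$. Up to a constant factor, $t_\ell$ is the
coefficient of the highest power of $F$ in \eqref{Iexp}. So
$d_\ell\geqslant0$ by (a).

By \eqref{pole}, $Y=zu+O(\zeta)$, and $u$ has a simple pole at $\zeta=0$.
Thus, for all but finitely many $z$, the pole of $I$ at $\zeta=0$ has
order $\max(j+d_j)$. This order is at most $d$, so
$j+d_j\leqslant n-1$ for all $j$.

Suppose that $\ell\geqslant1$. For $j<\ell$ we get
$$
nj+d_j\leqslant(n-1)(j+1)\leqslant(n-1)\ell<n\ell+d_\ell .
$$
Substituting $Y=2iF-g(u)$ back, we see that the highest power of $u$ in
\eqref{Iexp} is $u^{n\ell+d_\ell}$ and that its coefficient is a nonzero
constant. This contradicts (b). Hence $\ell=0$, all the $r_k$ are
constants, and (b) gives $I=r_0$ on $H=1$.
\end{proof}

\section{Applications to asymptotic theory}\label{app}

\subsection{Construction of fronts. The algorithm}

For an admissible pair $(\Lambda,g)$, the front of a source $\x^\circ$ is
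obtained as follows.

\smallskip
1. Solve \eqref{sys}, or \eqref{algsys} in the algebraic case, at the
point $\x^\circ$.

2. For each $\psi$, evaluate $F$, $\theta$, $T$ at $(\x^\circ,\psi)$ by
\eqref{F} and \eqref{thT}, or by \eqref{algsol}.

3. For the given $t$, solve \eqref{sys} together with the first three
equations of \eqref{SOL}. These are $n+3$ real equations for $\bc$, $\x$,
$\vt$. As $\psi$ runs over the circle, $\x$ runs over the front.

\smallskip
By Proposition~\ref{P1}, the system in step~3 has exactly one solution,
and its Jacobian never vanishes. No choice of roots or branches is needed,
and the system stays regular at the focal points of the front.

\subsection{Spreading of rays and the Maslov index}

Put
$$
Z(\x,\vt)=\theta_\vt-iF_\vt ,
$$
where the derivatives are taken at fixed $\x$. Below, $Z$ and $D$ are
evaluated along the trajectory \eqref{SOL}, and the superscript $\circ$
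marks values at $(\x^\circ,\psi)$.

\begin{proposition}\label{P6}
For every admissible pair, $Z$ does not vanish and
\begin{equation}\label{J}
\mathbf X_\psi=\sqrt D\,J\,\bn,\qquad
J=\im\big(Z\,\overline{Z^\circ}\big),\qquad
\frac{d}{dt}\arg Z=\frac1{|Z|^2}\,.
\end{equation}
The number $\mu(\psi,t)$ of focal points on the ray in the time interval
$(0,t]$ is the integer part of $(\arg Z-\arg Z^\circ)/\pi$. It remains
bounded on each ray as $t\to\infty$.
\end{proposition}

\begin{proof}
Contracting $d\beta=d\theta\wedge dF$ with $\pa/\pa\vt$, we obtain
\begin{equation}\label{perp}
D^{-1/2}\,\bn\cdot d\x=\theta_\vt\,dF-F_\vt\,d\theta .
\end{equation}
By \eqref{SOL}, the derivatives of $T$, $F$, $\theta$ with respect to
$\psi$ along the front are $T_\vt^\circ$, $F_\vt^\circ$,
$\theta_\vt^\circ$. Identity \eqref{id} implies $T_\vt=F\theta_\vt$, and
it then shows that $\mathbf X_\psi$ is orthogonal to the ray. Now
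\eqref{perp} gives the first formula in \eqref{J}, with
$J=\theta_\vt F_\vt^\circ-F_\vt\theta_\vt^\circ$.

Since $\mathbf X=\x^\circ+t\sqrt{D^\circ}(\cos\psi,\sin\psi)+O(t^2)$, we
have $\dot J=1$ at $t=0$. The initial point and direction are arbitrary,
so $\im(\dot Z\bar Z)=1$ identically. This proves that $Z\ne0$ and gives
the last formula in \eqref{J}. The focal points are thus the moments when
the increasing function $\arg Z-\arg Z^\circ$ passes a positive multiple
of $\pi$.

Finally, $F_\vt=-m\cos(\varphi-\vt)+O(1)\to-\infty$ as $t\to\infty$, by
\eqref{split} and \eqref{proper}. So $Z$ eventually stays in the upper
half-plane, and its argument is bounded.
\end{proof}

\subsection{Wave and Helmholtz equations with localized sources}

Consider \eqref{wave} with the Cauchy data
$w|_{t=0}=V\big((\x-\x^\circ)/l\big)$ and $w_t|_{t=0}=0$, where $V$ is
smooth and rapidly decreasing. According to \cite{DSTV} (see also
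\cite{BT}), as $l\to0$ the leading term contributed by a nonfocal piece of
the front is
$$
\frac{\sqrt l}{\sqrt{|\mathbf X_\psi|}}
\Big(\frac{D^\circ}{D}\Big)^{1/4}
\re\Big[e^{-i\pi\mu/2}\,
W\Big(\frac{\mathbf P\cdot(\x-\mathbf X)}{l},\psi\Big)\Big].
$$
Here $\psi$ is fixed by $(\x-\mathbf X)\cdot\mathbf X_\psi=0$, and the
wave form $W$ is determined by $V$ alone. For our bottoms $\mathbf X$ and
$\mathbf P$ are given by \eqref{SOL}, the index $\mu$ is given by
Proposition~\ref{P6}, and the factor in front of the real part equals
$$
\frac{\sqrt l\,(D^\circ)^{1/4}}
{\sqrt{D\,|\im(Z\,\overline{Z^\circ})|}}\,.
$$

For a time-harmonic source of frequency $\omega$, the construction of
\cite{ADNR} requires the rays issued from $\x^\circ$ to leave every
compact set. Proposition~\ref{P1} guarantees this. The Lagrangian manifold
used there is the family \eqref{SOL} with $t\geqslant0$, rescaled to the
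level $H=\omega$. Its action is $\omega(T-T^\circ)$, its Jacobian is
$\det\pa\mathbf X/\pa(t,\psi)=DJ$, and the number of caustic crossings on
a ray is $\mu$.

In both problems all the geometric data of the asymptotic solution are
thus known in closed form. For the algebraic bottoms of sects.~\ref{alg}
and~\ref{shape}, the spreading $J$ is an algebraic function of the initial
and final points and directions, and the phase contains only algebraic
functions and logarithms.

\end{document}
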